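\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\sD}{\mathsf D}
\newcommand{\jy}{\langle y\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\title{Long time dynamics of small solutions to cubic mKdV systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Small localized solutions of the real and complex mKdV equations decay like $t^{-1/3}$ and approach a Painlev\'e II profile for $|x|\lesssim t^{1/3}$. We determine what replaces this result for an arbitrary $L^2$-conserving cubic system $u_t+u_{xxx}=B(u,u,u_x)$. The mean of $u$ asymptotically follows an autonomous ODE in $\log t$, whose leading term is an explicit quintic. The solution exists as long as the mean is small, its profile is asymptotically a function of the mean, and every small orbit of the ODE occurs. For one complex unknown, Painlev\'e asymptotics hold if and only if the nonlinearity is a derivative or preserves real lines. A Raman term leads instead to a universal law with rate $t^{-1/3}(\log t)^{-1/4}$. Linear decay can also fail: for each $\eta>0$, some system in the class has arbitrarily small Schwartz data whose solutions decay more slowly than $t^{-\eta}$.
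\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the systems
\begin{equation}\label{eq}
u_t+u_{xxx}=N(u):=B(u,u,u_x),\qquad u(t,x)\in\R^n,\quad x\in\R,
\end{equation}
where $B$ is trilinear and symmetric in its first two arguments. Our only assumption is that the system is \emph{conservative}: $u\cdot N(u)$ is the derivative of a quartic polynomial in $u$, so that $\int|u|^2dx$ is conserved.

With $\R^2=\C$, the class contains
\begin{equation}\label{raman}
u_t+u_{xxx}=\alpha_1|u|^2u_x+(\alpha_2+i\alpha_3)\,u\,(|u|^2)_x,\qquad \alpha_j\in\R.
\end{equation}
The case $\alpha_2=\alpha_3=0$ is the complex mKdV equation, which describes vortex filaments with axial flow \cite{FM}. In general, \eqref{raman} is the higher-order Schr\"odinger equation of fibre optics \cite{KH}, in the case where one frequency shift removes both the second-order dispersion and the Kerr term. The coefficient $\alpha_3$ represents Raman scattering.

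\subsection{Known results}

For real mKdV, Deift and Zhou \cite{DZ} established modified scattering for $x\ll-t^{1/3}$ and Painlev\'e II asymptotics for $|x|\lesssim t^{1/3}$ by inverse scattering. See \cite{CL,CLT,HL} for solitons, higher-power perturbations and the Sasa--Satsuma equation. Small data proofs that avoid integrability are due to Hayashi and Naumkin \cite{HN99,HN01}, Harrop-Griffiths \cite{HG}, and Germain, Pusateri and Rousset \cite{GPR}; see also \cite{CCV}. These proofs use that the nonlinearity is a derivative, so that $\int u\,dx$ is conserved.

A complex version with a zero mean condition was studied in \cite{HN16}. The closest work to ours is that of Stewart \cite{St}, who treated complex mKdV, where the mean is not conserved. He subtracted a self-similar solution with the same mean as $u$ and showed that this mean converges. He also sketched the extension to \eqref{raman} with $\alpha_3=0$, and applied the method to the Ablowitz--Ladik lattice \cite{StAL}. The method needs a self-similar solution for each small value of the mean. In his setting these are supplied by real solutions times a constant phase. Our results show that, for general $B$, the conclusion itself changes.

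For cubic Schr\"odinger equations, the resonant cubic terms can accelerate decay logarithmically \cite{Sh} or slow it by a small power \cite{KMSU}. That mechanism is absent here, because conservativity forces the resonant flow to preserve amplitudes. The effects found below are quintic and originate at frequency zero.

\subsection{Main results}

We use the self-similar variables
\[
\lambda=(1+3t)^{1/3}=e^\tau,\qquad y=x/\lambda,\qquad u(t,x)=\lambda^{-1}U(\tau,y),
\]
and a dot denotes $d/d\tau$. Initial data $u_0$ are Schwartz functions, and we put
\[
p(\tau)=\int u\,dx=\int U\,dy,\qquad
\epsilon=\|u_0\|_{H^2}+\|xu_0\|_{L^2},\qquad
\epsilon_\tau=\epsilon e^{-\beta\tau},\qquad \beta=\tfrac1{20}.
\]
Define
\[
G(p)=\tfrac13B(p,p,p),\qquad M(a,b)c=\tfrac23\big(B(c,a,b)-B(c,b,a)\big),
\]
and two vector fields, on $\R^n$ and $\C^n$ respectively:
\begin{equation}\label{F0}
F_0(p)=-c_0\,M(p,G(p))\,p,\qquad
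\cR(z)=\frac{i}{4\pi}\big(2B(z,\bar z,z)-B(z,z,\bar z)\big).
\end{equation}
Here
\[
c_0=\int_\R\Ai(y)^4\int_{-\infty}^y\Ai(s)\,ds\,dy ,
\]
which is positive by Lemma \ref{c0}. Let $E=\Ai+i\Bi$.

\begin{theorem}\label{main}
For every conservative system there are $\delta_0,C>0$ with the following property. For $0<\delta\le\delta_0$ there are $\R^n$-valued maps $F(p)$ and $\Sigma(p,y)$, Lipschitz in $p\in\R^n$ with constants $C\delta^2$ and $C\jy^{1/10}$, such that
\[
|F(p)-F_0(p)|\le C|p|^7,\qquad
|\Sigma(p,y)-p\Ai(y)|\le C|p|^3\jy^{1/10}\qquad(|p|\le\delta),
\]
and the following hold.
\begin{enumerate}
\item[(i)] A solution with $\epsilon\le\delta$ exists as long as $|p|\le\delta$. During that time
\[
|U|\le C\delta\jy^{-1/4},\qquad
|\dot p-F(p)|\le C\delta^2\epsilon_\tau,\qquad
|U-\Sigma(p,y)|\le C\epsilon_\tau\jy^{1/10}.
\]
\item[(ii)] If moreover $|p|\le\delta$ for all time, there is a unique solution of $\dot q=F(q)$ with
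\[
|p(\tau)-q(\tau)|\le C\delta^2\epsilon_\tau .
\]
For each $v<0$ there is also a solution $z_v$ of $\dot z=\cR(z)$ such that
\[
\big|U(\tau,y)-\Re\big(z_v(\tau)E(y)\big)\big|\le C\delta|y|^{-7/20}
\]
on the part of the ray $x=v(1+3t)$ where $y\le-2$.
\item[(iii)] Every solution of $\dot q=F(q)$ with $\sup_{\tau\ge0}|q|\le\delta/C$ arises in (ii), from a datum with $\epsilon\le C|q(0)|$.
\end{enumerate}
\end{theorem}

Say that \eqref{eq} has \emph{Painlev\'e asymptotics} if there are $b,C>0$ such that every solution with $\epsilon$ small enough is global and satisfies $|U(\tau,y)-U_\infty(y)|\le C\epsilon e^{-b\tau}$ on $|y|\le1$, for some profile $U_\infty$. This is the type of conclusion reached in \cite{HN01,HG,GPR,St}.

\begin{theorem}\label{painleve}
Painlev\'e asymptotics force $F_0\equiv0$. They hold, with $U_\infty''=yU_\infty+G(U_\infty)$, in each of the following cases:
\begin{enumerate}
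\item[(a)] $N(u)=\partial_xG(u)$;
\item[(b)] $G(p)\in\R p$ for every $p$.
\end{enumerate}
When $n=2$, they hold in no other case.
\end{theorem}

\begin{theorem}\label{log}
Let $\alpha_3\ne0$. For $\epsilon$ small, solutions of \eqref{raman} are global. Either $\|U(\tau)\|_{L^\infty}$ decays exponentially in $\tau$, or there is $\vartheta_0\in\R$ such that, uniformly in $y\in\R$ as $\tau\to\infty$,
\[
U(\tau,y)=\Big(\frac{9}{16c_0\alpha_3^2\,\tau}\Big)^{1/4}
\exp\Big(i\vartheta_0-i\,\frac{\alpha_1-\alpha_2}{4\alpha_3}\log\tau\Big)\Ai(y)+O(\tau^{-2/3}).
\]
The second alternative holds whenever $|\int u_0|>C\epsilon^3$. In that case $t^{1/3}(\log t)^{1/4}\|u(t)\|_{L^\infty}$ has a positive limit that does not depend on the datum.
\end{theorem}

In larger systems the profile can follow complicated dynamics.

\begin{theorem}\label{univ}
Let $X$ be a polynomial vector field of degree at most two on $\R^d$, let $\mathcal K$ be a closed ball, and let $\eta>0$. There are a conservative system with $n=d+2$ and a constant $c>0$ with the following property. For every small $r>0$ there is a Lipschitz field $X_r$ with $|X_r-X|\le\eta$ on $\mathcal K$, and each forward orbit $\xi$ of $X_r$ in $\mathcal K$ is realized by a global solution with $\epsilon=O(r)$ and
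\[
p(\tau)=r\big(1,1,\xi(cr^4\tau)\big)+O(e^{-\beta\tau}).
\]
\end{theorem}

For example, $X$ may be the Lorenz field. Compare Tao's embeddings of quadratic ODEs into the Euler equations \cite{Tao}.

Finally, the mean can grow. Put $T[P]=P\partial_x+\frac12P_x$. For real $v,w$ and complex $\zeta_1,\dots,\zeta_k$, consider
\begin{equation}\label{cascade}
\begin{aligned}
v_t+v_{xxx}&=(v^3)_x,\qquad\qquad w_t+w_{xxx}=T[v^2]w,\\
(\partial_t+\partial_x^3)\zeta_j&=-T\big[|\zeta_{j-1}|^2\big]\zeta_j\qquad(1\le j\le k),
\end{aligned}
\end{equation}
where $\zeta_0:=w$. This system is conservative, since $2\Re(\bar\zeta\,T[P]\zeta)=(P|\zeta|^2)_x$. Throughout the paper, fix a real $\chi\in C_c^\infty(-1,1)$ with $\int\chi=1$.

\begin{theorem}\label{slow}
All Schwartz solutions of \eqref{cascade} are global.
\begin{enumerate}
\item[(i)] If $v(0)=w(0)=r\chi$ with $r>0$ small, then for large $t$
\[
\|w(t)\|_{L^\infty}=t^{-\frac13+\frac{c_0}{27}r^4+O(r^6)}.
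\]
\item[(ii)] Let $k\ge1$ and $\eta_k=\frac16(\frac34)^{k-1}$. Every neighbourhood of $0$ in $\cS$ contains a datum whose solution keeps a fixed positive amount of $L^2$ mass in an interval of length $O(t^{2\eta_k})$ for all large $t$. In particular,
\[
\liminf_{t\to\infty}t^{\eta_k}\|u(t)\|_{L^\infty}>0 .
\]
\end{enumerate}
\end{theorem}

\begin{rmk}
Thus the linear rate can fail for $n=2$, and no power rate of decay is valid throughout the conservative class. We do not know whether arbitrarily small data can produce a solution that does not decay at all.
\end{rmk}

\begin{rmk}
Theorem \ref{main} says nothing after $|p|$ exceeds $\delta_0$. As with center manifolds, we claim no uniqueness for $F$ and $\Sigma$. We have not optimized $\beta$, and for complex mKdV the convergence rate in \cite{St} is better than ours.
\end{rmk}

\subsection{Main difficulties}

There are three obstacles. First, there may be no self-similar solution to subtract. Second, the weighted quantity $(y-\partial_y^2)U$ cannot be estimated by integrating the scaling vector field in space, since $N$ is not a derivative; in \cite{St} this leads to a long analysis of space-time resonances. Third, the matrix $B(u,u,\cdot)$ need not be symmetric, so the usual energy estimate loses a derivative.

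\subsection{Plan of the proof}

The part of $N$ that is not a derivative contains a Wronskian. Because of this, the quantity $V=(y-\partial_y^2)U+G(U)$, used for real mKdV in \cite{HN99}, still satisfies a local equation, now with a quintic source. Kato's smoothing effect \cite{Ka} absorbs the lost derivative. Pointwise bounds follow from a version of testing by wave packets \cite{IT,HG}.

Next we compare two arbitrary solutions. Their distance is controlled by the distance between their means, up to a decaying error. This is the squeezing property from the theory of inertial manifolds \cite{FST}, with outgoing radiation in the role of dissipation. McShane's extension formula \cite{Mc} then produces $F$ and $\Sigma$.

For Theorem \ref{slow}, the growth of $\int w$ turns the first lobe of the Airy function into a semiclassical well. The well traps a Gaussian beam, whose intensity is a narrower well for the next component.

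\subsection{Organization of the paper}

Sections \ref{s2} and \ref{s3} contain notation, algebraic identities and linear estimates. Section \ref{s4} reduces Theorem \ref{main} to a priori bounds, which are proved in Sections \ref{s5} and \ref{s6}. Theorems \ref{painleve}--\ref{univ} are proved in Section \ref{s7}, and Theorem \ref{slow} in Section \ref{s8}.

\section{Preliminaries}\label{s2}

\subsection{Notation and local theory}

Implicit constants may depend on $B$. Let $L=y-\partial_y^2$ and
\[
\cA[D]=\jy^{1/4}|D|+\jy^{-1/4}|D_y|,\qquad
[D]_s=\sup_{y\le0}\jy^{-s}\cA[D]+\sup_{y\ge0}\jy^{1/2}\cA[D].
\]
For a large absolute constant $\ell_0$, set
\[
\varrho=\ell_0+\sqrt{\ell_0^2+y^2}-y,\qquad
\omega=(|\varrho'|/\varrho)^{1/2},\qquad
\|f\|_s=\|\varrho^{-s}f\|_{L^2}.
\]
For $y\le0$ we have $\varrho\sim\jy$ and $\omega\sim\jy^{-1/2}$. For $y\ge0$ we have $\varrho\sim1$ and $\omega\sim\jy^{-1}$. In particular,
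\begin{equation}\label{coef}
|U|^2\lesssim[U]_0^2\,\omega,\qquad |U||U_y|\le[U]_0^2 .
\end{equation}
For $0<s\le2/5$ and $\ell_0$ large, the weight $\phi=\varrho^{-2s}$ satisfies
\begin{equation}\label{wt}
\phi'=2s\omega^2\phi,\qquad |y\phi'|\le2s\phi,\qquad |\phi'''|\le\phi/100 .
\end{equation}
We use the exponents
\[
\gamma=\tfrac1{40},\qquad \kappa=\tfrac3{10},\qquad \sigma=\tfrac7{20},\qquad \theta=\tfrac25 ,
\]
which satisfy $2\sigma=\kappa+\theta$ and $\sigma+\gamma<\theta$.

Every Schwartz datum has a unique maximal solution in $C^\infty([0,T_*);\cS)$. It depends continuously on the datum in $H^1$, and its $H^1$ norm is unbounded if $T_*<\infty$. Indeed, the contraction argument of Kenig, Ponce and Vega \cite{KPV} uses only linear estimates and H\"older bounds such as
\[
\|u_1u_2\partial_x^{j+1}u_3\|_{L^2_{x,t}}\le
\|u_1\|_{L^4_xL^\infty_t}\|u_2\|_{L^4_xL^\infty_t}\|\partial_x^{j+1}u_3\|_{L^\infty_xL^2_t},
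\]
so it applies componentwise. Spatial decay is propagated by weighted $L^2$ estimates as in \cite{Ka}.

\subsection{Airy functions}

We have $\int\Ai=1$ and $\Ai\Bi'-\Ai'\Bi=1/\pi$. As $y\to-\infty$, with $\vartheta=\frac\pi4-\frac23|y|^{3/2}$,
\begin{equation}\label{airy}
E=\pi^{-\frac12}|y|^{-\frac14}e^{i\vartheta}\big(1+O(|y|^{-\frac32})\big),\qquad
E'=i\pi^{-\frac12}|y|^{\frac14}e^{i\vartheta}\big(1+O(|y|^{-\frac32})\big).
\end{equation}
The \emph{amplitude} of an $\R^n$-valued function $D$ is $z=i\pi(D\bar E'-D_y\bar E)$. It satisfies
\begin{equation}\label{amp}
D=\Re(zE),\qquad D_y=\Re(zE'),\qquad z_y=i\pi\bar E\,LD,
\end{equation}
and $|z|\sim\cA[D]$ for $y\le0$.

\begin{lemma}\label{c0}
$c_0>0$.
\end{lemma}

\begin{proof}
The function $\mathcal H(y)=\int_0^\infty e^{ys-s^3/3}ds$ solves $\mathcal H''-y\mathcal H=1$. Differentiating and letting $y\to-\infty$ shows that $\int_{-\infty}^y\Ai=\mathcal H'\Ai-\mathcal H\Ai'$. An integration by parts then gives $c_0=\frac65\int\Ai^5\mathcal H'$.

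Let $a$ be a zero of $\Ai$ and put $g_\pm(s)=|\Ai(a\pm s)|$ for $s\ge0$. While both are positive, $(g_+'g_--g_+g_-')'=2sg_+g_->0$, so $g_+/g_-$ increases from $1$. Hence the lobe of $|\Ai|$ to the left of $a$, reflected in $a$, lies below the lobe to the right. Since $\mathcal H'$ is positive and increasing, the contributions of the lobes to $\int\Ai^5\mathcal H'$ form an alternating series with strictly decreasing terms. Its first term is positive.
\end{proof}

\subsection{The structure of the nonlinearity}

We have $N(U)=\partial_yG(U)+mU$, where $m=M(U,U_y)$. Put
\[
f=LU,\qquad V=f+G(U).
\]
Then \eqref{eq} becomes the autonomous equation
\begin{equation}\label{U}
U_\tau=f_y+N(U)=V_y+mU .
\end{equation}
Since $M$ is antisymmetric and $U_{yy}=yU-f$,
\begin{equation}\label{null}
m_y=-M(U,f).
\end{equation}
Consequently $L(mU)=mf-2m_yU_y-m_{yy}U=\mathcal Tf$, where
\[
\mathcal Th=mh+2M(U,h)U_y+M(U_y,h)U+M(U,h_y)U .
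\]
Applying $L+G'(U)$ to \eqref{U} and writing $f=V-G(U)$, we obtain
\begin{equation}\label{V}
V_\tau=yV_y-V_{yyy}+aV_y+bV+Q .
\end{equation}
Here $aV_y+bV=G'(U)V_y+\mathcal TV$ and $Q=G'(U)mU-\mathcal TG(U)$. Thus $a$ is quadratic in $U$, $b$ is bilinear in $(U,U_y)$, and $Q$ is quartic in $U$ and linear in $U_y$. In particular,
\begin{equation}\label{GQ}
|G(U)|\lesssim\jy^{-3/4}\cA[U]^3,\qquad |Q|\lesssim\jy^{-3/4}\cA[U]^5 .
\end{equation}

For $u=\Re(ze^{ix})$, the average of $u\cdot N(u)$ over a period is $\frac\pi2\Re(\bar z\cdot\cR(z))$. Conservativity therefore gives
\begin{equation}\label{cons}
\Re(\bar z\cdot\cR(z))=0 .
\end{equation}
This is its only use in the proof of Theorem \ref{main}.

For computations, introduce the one-form $\Omega_p(h)=B(p,p,h)$. Then $d\Omega_p(a,b)=3M(a,b)p$, so
\begin{equation}\label{form}
F_0(p)=-\tfrac{c_0}3\,d\Omega_p(p,G(p)).
\end{equation}

\section{Linear and multilinear estimates}\label{s3}

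\subsection{Fixed time estimates}

Choose a smooth $K$ with $K=1/y$ for $|y|\ge1$. Then $k:=1-LK$ is $O(\jy^{-3})$. With $\Gamma D=KD_y-K'D+\int_{-\infty}^ykD$, we have
\begin{equation}\label{K}
D=K\,LD+(\Gamma D)_y,\qquad \int D=\int kD+\int K\,LD .
\end{equation}
These identities hold for Schwartz $D$ and for $D=\Ai$. In particular $\int k\Ai=1$ and $\Gamma\Ai=\int_{-\infty}^y\Ai$.

\begin{lemma}\label{ell}
Let $D$ be Schwartz and $q=\int D$. For $s\in\{\gamma,\theta\}$,
\begin{equation}\label{ell1}
[D-q\Ai]_{s+1/4}+\big\|\jy^{-3/4}\cA[D-q\Ai]\big\|_s\lesssim\|LD\|_s .
\end{equation}
Moreover,
\begin{equation}\label{ell2}
|q|+\|\omega D_y\|_\kappa+[D]_\sigma\lesssim\|D\|_\kappa+\|LD\|_\theta .
\end{equation}
\end{lemma}

\begin{proof}
Let $g=LD$. By variation of constants and boundedness at $+\infty$, we have $D=c\Ai+D_1$ with
\[
D_1=\pi\Ai(y)\int_0^y\Bi\,g+\pi\Bi(y)\int_y^\infty\Ai\,g .
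\]
For $y\ge0$, use $\|\Bi\|_{L^2(0,y)}\lesssim\jy^{-1/4}\Bi(y)$, $\|\Ai\|_{L^2(y,\infty)}\lesssim\jy^{-1/4}\Ai(y)$ and $\Ai\Bi\lesssim\jy^{-1/2}$. They give $\cA[D_1]\lesssim\jy^{-1/2}\|g\|_s$. For $y\le0$,
\[
\cA[D_1]\lesssim\|g\|_s+\int_y^0\langle y'\rangle^{-1/4}|g|\,dy' .
\]
The Cauchy--Schwarz and Hardy inequalities now give \eqref{ell1} with $D_1$ in place of $D-q\Ai$. By \eqref{K} and $s<1/2$,
\[
|q-c|=\Big|\int kD_1+\int Kg\Big|\lesssim\|g\|_s .
\]
This proves \eqref{ell1}.

The bound on $q$ in \eqref{ell2} follows from \eqref{K}. With $\psi=\varrho^{-2\kappa}$, integration by parts gives
\begin{equation}\label{ibp}
\int\psi'|D_y|^2=\int\psi'D\cdot(g-yD)+\frac12\int\psi'''|D|^2 .
\end{equation}
Since $\psi'\lesssim\varrho^{-\kappa-\theta}$, this bounds $\|\omega D_y\|_\kappa$. For $y\ge0$ the pointwise bound follows from \eqref{ell1}. For $y\le0$, let $z$ be the amplitude of $D$, and note that $\jy^{-1/4}|z|\lesssim|D|+\omega|D_y|$. Integrating the derivative of $\varrho^{-2\sigma}|z|^2$ from $-\infty$ and using \eqref{amp},
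\[
\varrho^{-2\sigma}|z|^2\lesssim I^2+I\|g\|_\theta,\qquad I=\|D\|_\kappa+\|\omega D_y\|_\kappa .\qedhere
\]
\end{proof}

\subsection{The linear evolution}

\begin{lemma}\label{energy}
Let $s\in\{\gamma,\theta\}$ and $Z_\tau=yZ_y-Z_{yyy}+aZ_y+bZ+g+h_y$, with $Z$ Schwartz. If $\sup(|a|/\omega+|b|)$ is sufficiently small, then
\[
\frac d{d\tau}\|Z\|_s^2\le-\frac16\|Z\|_s^2+C\|g\|_s^2+C\|h/\omega\|_s^2 .
\]
\end{lemma}

\begin{proof}
With $\phi=\varrho^{-2s}$, the left side equals
\[
-\int(\phi+y\phi'-\phi''')|Z|^2-3\int\phi'|Z_y|^2
+2\int\phi Z\cdot(aZ_y+bZ+g)-2\int(\phi Z)_y\cdot h .
\]
By \eqref{wt}, the first two terms are at most $-0.19\|Z\|_s^2-6s\|\omega Z_y\|_s^2$. Young's inequality handles the others.
\end{proof}

\subsection{The derivative of the mean}

Define
\[
\Phi(D_1,D_2,g)=\int M(D_1,g)\,\Gamma D_2+K\,M(D_1,\partial_yD_2)\,g\;dy .
\]
By \eqref{U}, \eqref{K} and \eqref{null},
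\begin{equation}\label{pdot}
\dot p=\int mU=\int Kmf-\int m_y\,\Gamma U=\Phi(U,U,f).
\end{equation}
If $s_j\ge0$ and $s_1+s_2+s_3<1/2$, then
\begin{equation}\label{tri}
|\Phi(D_1,D_2,g)|\lesssim[D_1]_{s_1}[D_2]_{s_2}\|g\|_{s_3}.
\end{equation}
Indeed, the integrand is bounded by $C[D_1]_{s_1}[D_2]_{s_2}|g|$ times $\jy^{-1+s_1+s_2}$ for $y\le0$, and times $\jy^{-3/4}$ for $y\ge0$. Finally, since $M(p,p)=0$,
\begin{equation}\label{lead}
\Phi\big(p\Ai,p\Ai,-G(p\Ai)\big)=F_0(p).
\end{equation}

\section{Reduction of the main theorem}\label{s4}

Call a pair $(U,\tau)$ \emph{admissible} if $U$ is a solution on $[0,\tau]$ with $\epsilon\le\delta$ and $\sup_{[0,\tau]}|p|\le\delta$.

\begin{theorem}\label{apriori}
For sufficiently small $\delta$, admissible pairs satisfy the following.
\begin{enumerate}
\item[(A)] $[U]_0+\|f\|_\gamma+\|V\|_\gamma\lesssim\delta$, and the solution continues as long as $|p|\le\delta$. Along each ray $Y=ve^{2\tau}\le-2$ there is a function $\tilde z(\tau)$ with
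\[
|\tilde z-z(\tau,Y)|+|\dot{\tilde z}-\cR(\tilde z)|\lesssim\delta|Y|^{-1/10},
\]
where $z$ is the amplitude of $U$.
\item[(B)] For two admissible pairs, with data of sizes $\epsilon^{(1)}$ and $\epsilon^{(2)}$,
\begin{multline*}
[U_1(\tau_1)-U_2(\tau_2)]_\sigma+\delta^{-2}|\dot p_1(\tau_1)-\dot p_2(\tau_2)|\\
\lesssim|p_1(\tau_1)-p_2(\tau_2)|+\epsilon^{(1)}_{\tau_1}+\epsilon^{(2)}_{\tau_2}.
\end{multline*}
\item[(C)] $|\dot p-F_0(p)|\lesssim|p|^7+\delta^2\epsilon_\tau$ and $|U-p\Ai|\lesssim\jy^{1/40}(|p|^3+\epsilon_\tau)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $g$ be a component of $\dot p$, viewed as a function of the admissible pair $\mathsf s$. Write $p(\mathsf s)$ and $e(\mathsf s)$ for the values of $p$ and $\epsilon_\tau$ at $\mathsf s$. By (B), with $l=C\delta^2$,
\[
|g(\mathsf s)-g(\mathsf s')|\le l\big(|p(\mathsf s)-p(\mathsf s')|+e(\mathsf s)+e(\mathsf s')\big).
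\]
Therefore
\[
\bar g(q)=\inf_{\mathsf s'}\big\{g(\mathsf s')+l|q-p(\mathsf s')|+l\,e(\mathsf s')\big\}
\]
is finite and $l$-Lipschitz, and $|\bar g(p(\mathsf s))-g(\mathsf s)|\le l\,e(\mathsf s)$.

For $|q|\le\delta$, project $\bar g(q)$ onto the interval of radius $C|q|^7$ about the corresponding component of $F_0(q)$. The result is $C\delta^2$-Lipschitz. By (C), it still approximates $g$ to within $C\delta^2e$. This defines $F$ on the ball $|q|\le\delta$, and we extend it by radial projection. The same construction with the components of $U(\tau,y)$ and $l=C\jy^{\sigma-1/4}$ defines $\Sigma$. Together with (A), this proves (i).

(ii) Suppose that $\dot p=F(p)+\rho$, where $|\rho|\le ce^{-b\tau}$ and $\operatorname{Lip}F\le b/2$. The equation
\[
h(\tau)=-\int_\tau^\infty\big(F(p+h)-F(p)-\rho\big)\,d\tau'
\]
defines a contraction in the norm $\sup e^{b\tau}|h|$. It yields a unique orbit $q=p+h$ with $h=O(e^{-b\tau})$, and $|h|\le2cb^{-1}e^{-b\tau}$. Taking $b=\beta$ gives the first assertion. For the second, apply the same argument to $\tilde z$, with $b=1/5$ and with $\cR$ cut off outside a ball of radius $C\delta$. Then use \eqref{amp}.

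(iii) We use Wa\.zewski's retraction argument. Since $F(0)=0$, we may assume $r=|q(0)|>0$. Consider the data $q'\chi$ with $|q'-q(0)|\le r$, and put $h=e^{\beta\tau}(p-q)$. While $|h|\le r$, the solution is admissible and
\[
\dot h=\beta h+O(\delta^2r).
\]
So $h$ crosses the sphere $|h|=r$ transversally outward. If every such solution reached this sphere, the first exit point would define a continuous retraction of a ball onto its boundary. Hence $|h|<r$ for all time for some $q'$. By the uniqueness just proved, the orbit attached to this solution is $q$.
\end{proof}

\section{The pointwise bounds}\label{s5}

We prove (A). Suppose that $S=\sup_{[0,T]}[U]_0$ is below a small constant depending only on $B$, and put $\nu=\epsilon+S^3$. Lemma \ref{energy} applies to \eqref{V} by \eqref{coef}. With \eqref{GQ}, it gives
\begin{equation}\label{nu}
\|V\|_\gamma+\|f\|_\gamma\lesssim\nu .
\end{equation}
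By \eqref{ell1}, the contribution of $y\ge-10$ to $[U]_0$ is $O(|p|+\nu)$.

\subsection{The equation along rays}

From \eqref{U} and \eqref{amp}, the amplitude of $U$ satisfies
\begin{equation}\label{zeq}
z_\tau+2yz_y=i\pi\big(3(f\bar E')_y-(f\bar E)_{yy}-(N\bar E)_y+2N\bar E'\big).
\end{equation}
Let $Y=ve^{2\tau}\le-2$, $R=|Y|$ and $h=R^{1/4}$. Define
\[
\tilde z(\tau)=\int z(\tau,Y+hs)\chi(s)\,ds .
\]
On the window $J=[Y-h,Y+h]$ we have $\|f\|_{L^2(J)}\lesssim R^\gamma\nu$, so
\begin{equation}\label{osc}
\sup_J|z-\tilde z|\lesssim\int_J|z_y|\lesssim R^{-1/4+\gamma}h^{1/2}\nu=R^{-1/10}\nu .
\end{equation}
Since $\dot Y=2Y$ and $\dot h=h/2$,
\[
\dot{\tilde z}=\int\Big(z_\tau+2yz_y-\frac32hs\,z_y\Big)\chi(s)\,ds .
\]
The last term is controlled by \eqref{osc}. After moving derivatives onto $\chi$, the first three terms on the right of \eqref{zeq} contribute at most a constant times
\[
h^{-3/2}R^{1/4+\gamma}\nu+h^{-5/2}R^{-1/4+\gamma}\nu+h^{-1}R^{-1/2}S^3\lesssim R^{-1/10}\nu .
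\]

In the remaining term, $N=B(\Re(zE),\Re(zE),\Re(zE'))$. Replace $z$ by $\tilde z$, and $E,E'$ by their leading terms in \eqref{airy}. The error is $O(R^{-1/10}\nu)$. The term $2i\pi N\bar E'$ then becomes $\cR(\tilde z)$ plus multiples of $e^{2i\vartheta}$, $e^{-2i\vartheta}$ and $e^{-4i\vartheta}$, with coefficients of size $O(S^3)$ independent of $y$. Since $\vartheta'\sim R^{1/2}$ on $J$, these oscillating terms average to $O(h^{-1}R^{-1/2}S^3)$. Thus
\begin{equation}\label{ray}
\dot{\tilde z}=\cR(\tilde z)+O(R^{-1/10}\nu).
\end{equation}

\subsection{Closing the bootstrap}

By \eqref{cons} and \eqref{ray}, $|\tilde z|$ changes by $O(\nu)$ along a whole ray. Follow the ray backward until $R=2$ or $\tau=0$. In the first case $|\tilde z|\lesssim\delta+\nu$ there. In the second case $|\tilde z|\lesssim\epsilon$, since $[u_0]_0\lesssim\epsilon$ by Sobolev embedding and \eqref{ell1}. Using \eqref{osc}, we conclude that $S\lesssim\delta+S^3$. By continuity, $S\lesssim\delta$. The estimates in (A) now follow from \eqref{nu}, \eqref{osc} and \eqref{ray}.

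It remains to continue the solution. Let $I=\int\jy|U|^2$. By \eqref{U} and \eqref{coef}, $\dot I\lesssim I+\|U_y\|_{L^2}^2$. Also,
\[
\|U_y\|_{L^2}^2=\int U\cdot(f-yU)\lesssim I+\|f\|_\gamma^2 .
\]
Gr\"onwall's inequality bounds the $H^1$ norm on finite intervals, which completes the proof of (A).

\section{The weighted energy estimates}\label{s6}

\subsection{The difference of two solutions}

Let $U_1,U_2$ solve \eqref{U} and obey the bounds in (A). Put $D=U_1-U_2$, $Z=V_1-V_2$ and $q=p_1-p_2$. Since $\|LD-Z\|_\theta\lesssim\delta^2[D]_\sigma$, estimate \eqref{ell2} gives
\begin{equation}\label{equiv}
[D]_\sigma+\|\omega D_y\|_\kappa+\|LD\|_\theta\lesssim\|D\|_\kappa+\|Z\|_\theta .
\end{equation}

Subtract the two copies of \eqref{V}. Then $Z$ solves the equation of Lemma \ref{energy}, with coefficients $a_1,b_1$ and
\[
h=(a_1-a_2)V_2,\qquad g=\big(b_1-b_2-(a_1-a_2)_y\big)V_2+Q_1-Q_2 .
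\]
These satisfy
\[
|g|+|h|/\omega\lesssim[D]_\sigma\,\varrho^\sigma\big(\delta|V_2|+\delta^4\jy^{-3/4}\big).
\]
Because $\sigma+\gamma<\theta$ and $\|V_2\|_\gamma\lesssim\delta$, we obtain
\begin{equation}\label{Zest}
\frac d{d\tau}\|Z\|_\theta^2\le-\frac16\|Z\|_\theta^2+C\delta^4[D]_\sigma^2 .
\end{equation}

Next,
\[
D_\tau=(yD)_y-D_{yyy}+B(U_1,U_1,D_y)+B(U_1+U_2,D,\partial_yU_2).
\]
With $\psi=\varrho^{-2\kappa}$, the linear terms contribute to $\frac d{d\tau}\|D\|_\kappa^2$ the amount
\begin{multline*}
\int(\psi-y\psi'+\psi''')|D|^2-3\int\psi'|D_y|^2\\
=\int\Big(\psi+2y\psi'-\frac12\psi'''\Big)|D|^2-3\int\psi'D\cdot LD ,
\end{multline*}
by \eqref{ibp}. The ratio $(\psi+2y\psi'-\frac12\psi''')/\psi$ is bounded, and tends to $1-4\kappa=-1/5$ as $y\to-\infty$. On any fixed half-line $y\ge-y_*$, \eqref{ell1} gives $\int|D|^2\lesssim|q|^2+\|LD\|_\theta^2$. The nonlinear terms contribute $O(\delta^2)\|D\|_\kappa(\|D\|_\kappa+\|\omega D_y\|_\kappa)$. For small $\delta$ it follows that
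\begin{equation}\label{Dest}
\frac d{d\tau}\|D\|_\kappa^2\le-\frac16\|D\|_\kappa^2+C_1\big(|q|^2+\|Z\|_\theta^2\big),
\end{equation}
with $C_1$ independent of $\delta$.

Define a distance by $d(U_1,U_2)^2=\|D\|_\kappa^2+100C_1\|Z\|_\theta^2$. From \eqref{equiv}--\eqref{Dest}, and from \eqref{pdot} and \eqref{tri},
\begin{equation}\label{cone}
\frac d{d\tau}d^2\le-\frac18d^2+C_1|q|^2,\qquad |q|\lesssim d,\qquad |\dot q|\lesssim\delta^2d .
\end{equation}
Let $\Lambda_0^2=10C_1$ and $\Lambda\in\{\Lambda_0,2\Lambda_0\}$. For small $\delta$, \eqref{cone} implies
\begin{equation}\label{squeeze}
\frac d{d\tau}\big(d^2-\Lambda^2|q|^2\big)\le-2\beta\big(d^2-\Lambda^2|q|^2\big).
\end{equation}

\begin{proof}[Proof of (B)]
Let $s=\tau_2-\tau_1\ge0$. Comparing $U_2$ with the zero solution in \eqref{squeeze} gives
\[
d(U_2(s),0)\le\Lambda_0|p_2(s)|+C\epsilon^{(2)}_s .
\]
By the triangle inequality,
\[
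d(U_1(0),U_2(s))\le\Lambda_0|p_1(0)-p_2(s)|+C\big(\epsilon^{(1)}+\epsilon^{(2)}_s\big).
\]
Since \eqref{U} is autonomous, we may apply \eqref{squeeze} to $U_1$ and $U_2(s+\cdot)$, with $\Lambda=2\Lambda_0$. The initial value of $d^2-\Lambda^2|q|^2$ is at most $C(\epsilon^{(1)}+\epsilon^{(2)}_s)^2$. Hence
\[
d(U_1(\tau_1),U_2(\tau_2))\le2\Lambda_0|p_1(\tau_1)-p_2(\tau_2)|
+C\big(\epsilon^{(1)}_{\tau_1}+\epsilon^{(2)}_{\tau_2}\big).
\]
Now (B) follows from \eqref{equiv} and \eqref{cone}.
\end{proof}

\subsection{The quintic term}

\begin{proof}[Proof of (C)]
By (B) with $U_2=0$, we have $|\dot p|\lesssim\delta^2(|p|+\epsilon_\tau)$. Hence $|p(s)|\le e^{C\delta^2(\tau-s)}|p(\tau)|+C\epsilon_s$ for $s\le\tau$. Since $2\beta<1/8$, it follows for $j=3,5$ and $0\le I(0)\lesssim\epsilon$ that
\begin{equation}\label{comp}
\frac d{d\tau}I^2\le-\frac18I^2+C(|p|^j+\epsilon_\tau)^2
\quad\Longrightarrow\quad I\lesssim|p|^j+\epsilon_\tau .
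\end{equation}

Put $D=U-p\Ai$ and $\mu=\|f\|_\gamma$. We have $[D]_0\lesssim\delta$, so $\cA[U]^3\lesssim|p|^3+\delta^2\cA[D]$. By \eqref{GQ} and \eqref{ell1},
\[
\|G(U)\|_\gamma+\|Q\|_\gamma\lesssim|p|^3+\delta^2\mu,
\qquad\text{and hence}\qquad \mu\lesssim\|V\|_\gamma+|p|^3 .
\]
Apply Lemma \ref{energy} and \eqref{comp} with $j=3$ to $\|V\|_\gamma$. Together with \eqref{ell1}, this gives
\begin{equation}\label{mu}
[D]_{11/40}\lesssim\mu\lesssim|p|^3+\epsilon_\tau ,
\end{equation}
which contains the second claim in (C).

By \eqref{mu}, $\|\jy^{-3/4}\cA[D]^2\|_\theta\lesssim\mu^2$, because $-\frac34+\frac{11}{20}-\theta<-\frac12$. Therefore
\[
\|Q\|_\theta+\|G(U)-G(p\Ai)\|_\theta\lesssim|p|^5+|p|^2\mu+\delta\mu^2\lesssim|p|^5+\epsilon_\tau .
\]
Now apply Lemma \ref{energy} and \eqref{comp} with $j=5$ to $\|V\|_\theta$. We get
\[
\|f+G(p\Ai)\|_\theta\lesssim|p|^5+\epsilon_\tau .
\]
Also $[D]_{11/60}\lesssim\delta^{1/3}\mu^{2/3}$ by interpolation. Expanding \eqref{pdot} and using \eqref{tri} and \eqref{lead},
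\begin{align*}
|\dot p-F_0(p)|&\lesssim|p|^2\|f+G(p\Ai)\|_\theta+|p|\,[D]_{11/40}\,\mu+[D]_{11/60}^2\,\mu\\
&\lesssim|p|^7+\delta^2\epsilon_\tau+|p|\mu^2+\delta^{2/3}\mu^{7/3}.
\end{align*}
By \eqref{mu} and $\epsilon_\tau\le\delta$, this is $O(|p|^7+\delta^2\epsilon_\tau)$.
\end{proof}

\section{Dynamics in the self-similar region}\label{s7}

\subsection{Proof of Theorem \ref{painleve}}

Suppose that $F_0(q)\ne0$. Take $u_0=rq\chi$, and let $\delta$ be a large fixed multiple of $r$. By (C), as $r\to0$ the function $r^{-1}p(r^{-4}s)$ converges on a short interval $[0,s_0]$ to the orbit $P$ of $F_0$ through $q$. By (C) again,
\[
r^{-1}U(r^{-4}s,0)\to P(s)\Ai(0)\qquad(0<s\le s_0).
\]
Painlev\'e asymptotics would make this limit independent of $s$, a contradiction.

Now assume (a) or (b), and consider the solution with datum $q\chi$, where $|q|\le\delta/C$. Then $m\equiv0$. In case (a) this is because $\Omega$ is exact, so $M=0$. In case (b) the solution is $q$ times a solution of scalar mKdV or of the Airy equation. Thus $p\equiv q$ and the solution is global. Letting $\tau\to\infty$ in Theorem \ref{main}(i) gives $F(q)=0$ and $U\to\Sigma(q,\cdot)$. Moreover $V_\tau=LV_y+G'(U)V_y$, so $V\to0$ by Lemma \ref{energy}. Hence $\Sigma(q,\cdot)$ solves the stated Painlev\'e equation.

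For a general datum with $\epsilon\ll\delta$, we now have $|\dot p|\lesssim\delta^2\epsilon_\tau$ while $|p|\le\delta/C$. So $p$ stays in this ball and converges at the rate $\epsilon_\tau$. Theorem \ref{main}(i) gives Painlev\'e asymptotics.

If $n=2$, then $M(a,b)=\det(a,b)M_0$ for a fixed matrix $M_0$, and
\[
F_0(p)=-c_0\det(p,G(p))\,M_0p .
\]
This polynomial vanishes identically only if $M_0=0$ or $\det(p,G(p))\equiv0$. These are the cases (a) and (b). \qed

\subsection{Proof of Theorem \ref{log}}

For \eqref{raman},
\[
G(p)=\tfrac13(\alpha_1+2\alpha_2+2i\alpha_3)|p|^2p,\qquad
M(a,b)=\tfrac{2i}3(\alpha_1-\alpha_2-i\alpha_3)\Im(\bar ab).
\]
Hence
\[
F_0(p)=-\tfrac49c_0\alpha_3\big(\alpha_3+i(\alpha_1-\alpha_2)\big)|p|^4p .
\]
Let $\delta$ be a large fixed multiple of $\epsilon$. By (C), $\frac d{d\tau}|p|\le C\delta^2\epsilon_\tau$, so $|p|\le\delta/2$ for all time. Let $q$ be the orbit in Theorem \ref{main}(ii). It satisfies $|q(0)-\int u_0|\lesssim\epsilon^3$. Interpolating between (C) and $|U-p\Ai|\lesssim\jy^{-1/4}$ gives
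\begin{equation}\label{unif}
\|U-q\Ai\|_{L^\infty}\lesssim(|q|^3+\epsilon_\tau)^{10/11}.
\end{equation}

If $q(0)=0$, then $q\equiv0$ and the first alternative holds. Otherwise $q$ never vanishes, and
\begin{align*}
\frac d{d\tau}|q|^{-4}&=\frac{16}9c_0\alpha_3^2+O(|q|^2),\\
\frac d{d\tau}\arg q&=-\frac49c_0\alpha_3(\alpha_1-\alpha_2)|q|^4+O(|q|^6).
\end{align*}
The first equation gives $|q|^{-4}=\frac{16}9c_0\alpha_3^2\tau+O(\tau^{1/2})$. The second then gives $\arg q=\vartheta_0-\frac{\alpha_1-\alpha_2}{4\alpha_3}\log\tau+O(\tau^{-1/2})$. Insert these in \eqref{unif}, and note that $\frac34\cdot\frac{10}{11}>\frac23$. \qed

\subsection{Proof of Theorem \ref{univ}}

For $w=(w_0,w')\in\R\times\R^d$, let $\tilde X(w)=(0,w_0^2X(w'/w_0))$. This is a homogeneous quadratic map. Put $\Psi(w)=w\cdot\tilde X(w)$. For small $\nu>0$, consider
\[
v_t+v_{xxx}=(v^3)_x,\qquad
w_t+w_{xxx}=\nu\big((v\nabla\Psi(w))_x-v_x\tilde X(w)\big).
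\]
The scalar product of $w$ with the last right-hand side is $2\nu(v\Psi)_x$, so the system is conservative. The means of $v$ and $w_0$ are conserved, so we may take the corresponding components of $F$ to be zero in Section \ref{s4}.

We have $G(v,w)=(v^3,0)+O(\nu|(v,w)|^3)$, and the $w$-component of $d\Omega$ is $-\nu\,d\tilde X\wedge dv$. By \eqref{form}, the $w$-component of $F_0$ is
\[
\tfrac23c_0\nu\,v^3\tilde X(w)+O(\nu^2|(v,w)|^5).
\]
Let $\delta$ be a large fixed multiple of $r$. On the invariant plane $q=r(1,1,\xi)$, the equation $\dot q=F(q)$ becomes
\[
\dot\xi=\tfrac23c_0\nu r^4X_r(\xi),\qquad X_r=X+O(\nu)+O_\nu(r^2)\quad\text{on }\mathcal K .
\]
Choose $\nu$ small, then $r$ small, and apply Theorem \ref{main}(iii). \qed

\section{Slowly decaying solutions}\label{s8}

\subsection{The linear propagator}

Call $P\in C^\infty([0,\infty);\cS)$ \emph{tempered} if $P$ and each of its derivatives in $(t,x)$ are bounded by a power of $\langle t\rangle$, uniformly in $x$. With $\sD=-i\partial_x$, the equation $\zeta_t+\zeta_{xxx}=-T[P]\zeta$ reads
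\begin{equation}\label{lin}
\zeta_t=iH\zeta,\qquad H=\sD^3-\tfrac12(P\sD+\sD P).
\end{equation}

\begin{lemma}\label{prop}
Let $P$ be real and tempered. The propagator $\mathcal U(t,t')$ of \eqref{lin} is unitary on $L^2$ and preserves $\cS$. Each Schwartz seminorm of $\mathcal U(t,t')\varphi$ is bounded by a power of $1+t+t'$ times a Schwartz seminorm of $\varphi$.
\end{lemma}

\begin{proof}
Since $H$ is symmetric, the first assertion follows from standard energy estimates. For the second we commute with powers of $H$, as in \cite{Ne}. The operator $\partial_t(H^j)$ has order at most $3j-2$. Thus, for some $A$,
\[
\Big|\frac d{dt}\|H^j\zeta\|_{L^2}\Big|\lesssim\langle t\rangle^A\|\zeta\|_{L^2}^{\frac2{3j}}\|\zeta\|_{H^{3j}}^{1-\frac2{3j}},\qquad
\|\zeta\|_{H^{3j}}\lesssim\|H^j\zeta\|_{L^2}+\langle t\rangle^A\|\zeta\|_{L^2}.
\]
This differential inequality is sublinear, so Sobolev norms grow at most polynomially. Similarly, $I=\|\langle x\rangle^j\zeta\|_{L^2}^2$ satisfies
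\[
|I'|\lesssim\langle t\rangle^A\int\langle x\rangle^{2j-1}\big(|\zeta|^2+|\zeta_x|^2\big)
\lesssim\langle t\rangle^AI^{1-\frac1{2j}}\|\zeta\|_{H^{2j}}^{1/j}
\]
by interpolation, so it too grows at most polynomially.
\end{proof}

The conservation laws of real mKdV bound all Sobolev norms of $v$. The other equations in \eqref{cascade} have the form \eqref{lin}. By induction, all Schwartz solutions of \eqref{cascade} are global and tempered.

\subsection{Growth of the mean}

\begin{proof}[Proof of Theorem \ref{slow}(i)]
For the pair $(v,w)$ we have $G=(v^3,\frac23v^2w)$ and $d\Omega=(0,v\,dv\wedge dw)$. By \eqref{form},
\[
F_0(v,w)=\big(0,\tfrac{c_0}9v^4w\big).
\]
Write $w=\lambda^{-1}W$, $q=\int w$ and $q^*(\tau)=\max_{[0,\tau]}|q|$. Fix $\tau$. The equation for $w$ is linear, so
\begin{equation}\label{norm}
\big(v,\ rw/q^*(\tau)\big)
\end{equation}
is also a solution. It is admissible up to time $\tau$, with $\delta=Cr$. By (C),
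\[
\big|\dot q-\tfrac{c_0}9r^4q\big|\lesssim(r^6+r^2e^{-\beta\tau})\,q^* .
\]
Up to $\tau_1=4\beta^{-1}\log(1/r)$, this gives $q=r(1+O(r^2))$. After $\tau_1$, as long as $q^*\le2q$,
\begin{equation}\label{grow}
\dot q=\big(\tfrac{c_0}9r^4+O(r^6)\big)q>0 .
\end{equation}
So the condition $q^*\le2q$ persists. Applying (A) and (C) to \eqref{norm}, we find
\begin{equation}\label{W}
\|W\|_{L^\infty}\lesssim q,\qquad \|W/q-\Ai\|_{L^\infty[-3,3]}\lesssim r^2\qquad(\tau\ge\tau_1).
\end{equation}
Thus $\|w\|_{L^\infty}\sim q/\lambda$, and the claim follows from \eqref{grow}.
\end{proof}

We also need derivative bounds, with constants independent of $r$:
\begin{equation}\label{Ck}
\|W(\tau)\|_{C^j[-3,3]}\lesssim_jq(\tau)\qquad(\tau\ge\tau_1).
\end{equation}
To prove them, let $U$ correspond to \eqref{norm}. Its datum has compact support. As in \cite{Ka}, approximating $e^{bx}$ by bounded increasing weights shows that all exponential moments with $b>0$ stay finite. By \eqref{U} and \eqref{coef},
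\[
\frac d{d\tau}\int e^{by}|U|^2\le\int(C_b-by)e^{by}|U|^2\le-\int e^{by}|U|^2+C_br^2 .
\]
Hence these moments are $O_b(r^2)$ up to time $\tau$.

The restriction of $U$ to $[\tau-1,\tau]$ corresponds, after rescaling, to a solution $u$ of \eqref{eq} on a fixed time interval. For every $b>0$, both $e^{bx}u$ and $e^{bx}N(u)$ are $O_b(r)$ in $L^2$, and
\[
\big(\partial_t+(\partial_x-b)^3\big)e^{bx}u=e^{bx}N(u).
\]
The symbol of the associated semigroup has modulus $e^{(b^3-3b\xi^2)t}$. It therefore gains $3/2$ derivatives at the integrable cost $t^{-3/4}$, and $e^{bx}u$ is bounded in $H^{3/2}$ at later times. If $e^{bx}u$ is bounded in $H^s$ for all $b>0$, with $s\ge3/2$, then $e^{bx}N(u)$ is bounded in $H^{s-1}$. So $e^{bx}u$ is bounded in $H^{s+1/2}$ slightly later. All these bounds are $O(r)$, and iteration proves \eqref{Ck}.

\subsection{Trapping}

From now on, constants may depend on the solution. Call a function of $\tau$, or of $(\tau,s)$, \emph{regular} if it is bounded together with all its derivatives for large $\tau$.

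A real tempered $P$ is a \emph{well with scales} $a(t),\ell(t)>0$ if there is a center $x_0(t)$ such that, for large $t$,
\[
P(t,x_0+\ell s)=a^2\,\Pi(\tau,s)\qquad(|s|\le1),
\]
where:
\begin{itemize}
\item $\Pi$, $x_0/\lambda$, $\ell/\lambda$, $\dot a/a$ and $\dot\ell/\ell$ are regular;
\item $\Pi=1-\varkappa(\tau)s^2+O(s^3)$, with $\inf\varkappa>0$;
\item $\min(a\ell,\ell/a)\ge t^c$ for some $c>0$.
\end{itemize}
In particular, $a^{\pm1}$ and $\ell^{\pm1}$ are bounded by powers of $t$.

\begin{lemma}\label{beam}
Let $P$ be a well with scales $a,\ell$. Then \eqref{lin} has a nonzero Schwartz solution $\zeta$ such that $|\zeta|^2$ is a well with scales
\[
\ell'=(\ell/a)^{1/2},\qquad a'\sim(\ell')^{-1/2}.
\]
\end{lemma}

\begin{proof}
We construct a Gaussian beam (see \cite{Ra}) at the elliptic critical point of the symbol $\xi^3-P\xi$.

\emph{Step 1: approximate solutions.} Put $h=(a\ell)^{-1/2}$ and $\xi_0=1/\sqrt3$, so that $\ell'=h\ell$. Write
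\[
\zeta=(h\ell)^{-1/2}e^{i\Theta(t)}e^{i\xi_0s/h}\psi(\tau,s),\qquad s=\frac{x-x_0}{h\ell}.
\]
On $\psi$, the operator $\sD$ acts as $a(\xi_0+h\sD_s)$. Since $3\xi_0^2=1$, Taylor expansion of $\Pi(\tau,hs)$ shows that $H$ acts as
\[
a^3\big(\xi_0^3-\xi_0+h^2H_0+O(h^3)\big),\qquad H_0=\xi_0(3\sD_s^2+\varkappa s^2).
\]
The derivative $\partial_t$ acts as $i\Theta_t+\lambda^{-3}(\partial_\tau+a\lambda\mathcal P)$, where $\mathcal P$ is a polynomial in $h,s,\sD_s$ with regular coefficients. After division by $a^3h^2$, the last two terms become
\[
h^4(\ell/\lambda)^3\partial_\tau+h^2(\ell/\lambda)^2\mathcal P .
\]
Set $\Theta_t=a^3(\xi_0^3-\xi_0+h^2\mu)$. Then \eqref{lin} has the formal expansion
\[
\Big(H_0+\sum_{j\ge1}h^jH_j-\mu+ih^4(\ell/\lambda)^3\partial_\tau\Big)\psi=0,
\]
where the $H_j$ are polynomials in $s,\sD_s$ with regular coefficients.

Let $\psi_0$ be the normalized Gaussian ground state of $H_0$, with eigenvalue $\mu_0$. Insert $\psi=\sum h^j\psi_j$ and $\mu=\sum h^j\mu_j$, using that $\dot h/h$ is regular. At order $h^j$ we get
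\[
(H_0-\mu_0)\psi_j=\mu_j\psi_0+g_j ,
\]
where $g_j$ is determined by the earlier terms. It is $\psi_0$ times a polynomial with regular coefficients. Choose $\mu_j(\tau)\in\C$ so that the right side is orthogonal to $\psi_0$. A finite Hermite expansion then gives $\psi_j$, of the same form.

Truncate both series at order $J$, and cut off smoothly to $|hs|\le1$. Call the result $\zeta^J$. The cutoff errors are $O(h^\infty)$ and $\|\zeta^J\|_{L^2}\sim|e^{i\Theta}|$. So $\rho^J=(\partial_t-iH)\zeta^J$ satisfies
\[
\|\rho^J\|_{L^2}\lesssim_Ja^3h^{J+3}\|\zeta^J\|_{L^2}.
\]
Each derivative in $(t,x)$, and each factor of $x$, costs a power of $t$ that is independent of $J$.

\emph{Step 2: the exact solution.} Since $h\le t^{-c/2}$, the factor $a^3h^{J+3}$ is integrable in $t$ for all $J\ge J_0$, say. As $H$ is symmetric, $\|\zeta^J\|_{L^2}$ then has a finite positive limit. Therefore
\[
\zeta(t)=\zeta^J(t)+\int_t^\infty\mathcal U(t,t')\rho^J(t')\,dt'
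\]
is a nonzero solution of \eqref{lin}.

The truncated phases satisfy $\Theta^J_t-\Theta^{J_0}_t=O(a^3h^{J_0+3})$. We may thus choose their constants of integration so that $\Theta^J-\Theta^{J_0}\to0$. Then $\zeta^J-\zeta^{J_0}\to0$ in $L^2$, and by unitarity $\zeta$ does not depend on $J$.

Taking $J$ large and using Lemma \ref{prop}, we see that $\zeta$ extends to a tempered Schwartz solution on $t\ge0$. Moreover, given $A$, the difference $\zeta-\zeta^J$ and its derivatives of order at most $A$ are $O(t^{-A})$ in $L^2\cap L^\infty$ once $J$ is large.

\emph{Step 3: the new well.} Let $\psi^J$ be the truncated profile. Since $\|\zeta\|_{L^2}$ is constant, Step 2 gives
\[
\ell'\,|\zeta(t,x_0+\ell's)|^2=\|\zeta\|_{L^2}^2\,\frac{|\psi^J(\tau,s)|^2}{\|\psi^J\|_{L^2}^2}+O(t^{-A}),
\]
with any prescribed number of derivatives in $(\tau,s)$ when $J$ is large. So the left side is regular on $|s|\le2$, and it differs from the Gaussian $\|\zeta\|_{L^2}^2\psi_0^2$ by $o(1)$ in $C^2$. By the implicit function theorem, it has a nondegenerate maximum at a point $s_*(\tau)\to0$, with $s_*$ regular. Take $x_0+\ell's_*$ as the new center, and let $a'$ be the value of $|\zeta|$ there. Then $a'\sim(\ell')^{-1/2}$. The last condition for a well holds because $\ell'\ge t^{c/2}$.
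\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}(ii)]
Take $v(0)=w(0)=r\chi$ with $r$ small. By \eqref{W}, \eqref{Ck} and interpolation, $W/q$ is close to $\Ai$ in $C^2[-3,3]$. The function $\Ai$ has a positive nondegenerate maximum near $y=-1$. Hence $W(\tau,\cdot)$ has one at a nearby point $y_0(\tau)$, with value $\Lambda(\tau)\sim q(\tau)$.

The proof of \eqref{Ck} bounds both components of \eqref{norm}. By \eqref{U}, all derivatives of $W$ in $(\tau,y)$ are therefore $O(q)$ on $[-3,3]$. So $y_0$, $W/\Lambda$ and $\dot\Lambda/\Lambda$ are regular. By \eqref{grow}, $\Lambda$ grows like a small positive power of $t$. Thus $w^2$ is a well with center $\lambda y_0$ and scales $a=\Lambda/\lambda$, $\ell=\lambda$.

Apply Lemma \ref{beam} successively to construct $\zeta_1,\dots,\zeta_k$. At each step we may multiply $\zeta_j$ by an arbitrarily small nonzero constant before constructing $\zeta_{j+1}$. The datum can therefore be placed in any neighbourhood of $0$ in $\cS$. The scales of the wells $|\zeta_j|^2$ satisfy
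\[
\ell_1=\lambda\Lambda^{-1/2}\lesssim t^{1/3},\qquad a_j^2\ell_j\sim1,\qquad \ell_{j+1}\sim\ell_j^{3/4}.
\]
Hence $\zeta_k$ keeps a fixed positive mass in an interval of length $2\ell_k\lesssim t^{2\eta_k}$.
\end{proof}

\end{document}
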